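\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\De}{\Delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\ucp}{\stackrel{\mbox{\tiny u.c.p.}}{\Longrightarrow}}
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the non-standard limit theorems for Brownian
semi-stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of the stable central limit theorem of
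G\"artner and Podolskij for the realised quadratic variation of a Brownian
semi-stationary process whose weight function has several singularities. A moment
bound for iterated It\^o integrals reduces the problem to a deterministic
intermittency. The statistic is then a finite Gaussian quadratic form, which we
diagonalise. Neither Malliavin calculus nor fractional calculus is needed. For first
order increments the argument also covers smoothness parameters $\alpha\in(0,1/4)$,
which the original theorem excludes. Finally, the same estimates yield the law of large
numbers, once an integrability condition on the remote past is added. An example shows
that this condition cannot be dropped.
\end{abstract}

\section{Introduction} \label{sec1}

Brownian semi-stationary ($\mathcal{BSS}$) processes were introduced by
Barndorff-Nielsen and Schmiegel \cite{BS09} as models for the velocity of a turbulent
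flow. In the absence of a drift they are moving averages
\[
X_t=\mu+\int_{-\infty}^t g(t-s)\sigma_s W(ds),\qquad t\in\R,
\]
of a white noise $W$, modulated by a random \textit{intermittency} $\sigma$. When the
weight function behaves like $x^\alpha$ at the origin, with $0<|\alpha|<1/2$, the process
$X$ resembles on small scales a fractional Brownian motion of index $H=\alpha+1/2$.

For weight functions which are singular only at $0$, the high frequency theory of power
variations was developed in \cite{BCP11,BCP13,CHPP13}. G\"artner and Podolskij
\cite{GP15} allowed for finitely many singularities. They showed that the normalised
realised quadratic variation then has a limit of the form
\[
\int_0^\infty\Big(\int_{-\theta}^{t-\theta}\sigma_s^2\,ds\Big)\pi(d\theta),
\]
where the probability measure $\pi$ sits on the strongest singularities, and their main
theorem is the corresponding stable central limit theorem. Its proof has three layers.
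First, $\sigma$ is moved out of the stochastic integrals by an extension of estimates
from \cite{BCP11,BCP13}. Next, as in \cite{CNW06}, the resulting weights are frozen on
blocks, and the error is controlled by the fractional calculus of \cite{CNP14}. Lastly, a
joint limit theorem for the Gaussian pieces attached to all pairs of singularities is
derived from \cite{BCP11} and the fourth moment theorems of \cite{NP05,PT05}. For related
models there is a second method, based on martingale approximation; see Chong \cite{C20}
and also \cite{CHLRS}.

Our purpose is to give a direct proof which uses none of these results. The idea is to
leave $\sigma$ inside the stochastic integrals. By It\^o's formula the centred statistic
is an iterated integral
\[
\iint_{r<s}\Phi_n(r,s)\,\sigma_r\sigma_s\,W(dr)W(ds)
\]
with deterministic kernels $\Phi_n$ that are bounded in $\mathbb L^2$. It is therefore a
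locally Lipschitz function of the adapted process $\sigma$, \textit{uniformly in $n$}
(Lemma \ref{lem3}). This inequality gives tightness, and it allows us to replace $\sigma$
by a process with finitely many possible paths. Since stable convergence can be checked
separately on each set of a finite partition, $\sigma$ may then be taken deterministic.
What remains is a quadratic form in finitely many Gaussian variables, whose
characteristic function is explicit. Everything we need to know about $g$ near its
singularities follows from one pointwise bound (Lemma \ref{lem1}).

The individual tools are classical. Expanding squared increments by It\^o's formula is
the usual first step for semimartingales (cf.\ \cite{JP12}), and diagonalisation is a
standard way of treating Gaussian quadratic variations (cf.\ \cite{IL97}). The
combination of a step approximation with stable convergence goes back, in this context,
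to \cite{CNW06,BCP11}, and pointwise bounds for differenced kernels similar to ours are
used in \cite{BLP17}. The gain comes from making the step approximation before, rather
than after, stochastic integration.

Section \ref{sec2} describes the model and the assumptions, Section \ref{sec3} states the
limit theorems and compares them with those of \cite{GP15}, and Section \ref{sec4}
contains the proofs.

\section{The setting} \label{sec2}

\subsection{Model}

Let $W$ be a white noise on $\R$ with respect to a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\PP)$. Thus $(W([s,t]))_{t\ge s}$ is an
$(\mathcal F_t)$-Brownian motion for each $s$. Let $\sigma$ be adapted and c\`adl\`ag, and
let $g\in\mathbb L^2(\R)$ vanish on $(-\infty,0]$. No independence between $\sigma$ and
$W$ is assumed. We suppose that
\begin{equation}\label{fin}
\int_{-\infty}^t g(t-s)^2\sigma_s^2\,ds<\infty\quad\text{a.s. for each } t\in\R,
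\end{equation}
so that $X_t=\mu+\int_{-\infty}^t g(t-s)\sigma_sW(ds)$ is well defined.

Fix an integer $k\ge1$. The $k$-th difference of a function or process $u$ with step
$b>0$ is
\[
D_bu(x):=\sum_{m=0}^k(-1)^m\binom km u(x-mb).
\]
Given $\De_n\to0$ and $v\in\{1,2\}$, the realised quadratic variation and its
normalisation are
\[
QV(X,k,v\De_n)_t:=\sum_{i=vk}^{[t/\De_n]}\big(D_{v\De_n}X(i\De_n)\big)^2,\qquad
\tau_k(v\De_n):=\|D_{v\De_n}g\|_{\mathbb L^2(\R)}.
\]
Note that $\tau_k(v\De_n)^2$ is the variance of $D_{v\De_n}X(i\De_n)$ when
$\sigma\equiv1$.

\subsection{Main assumptions}

We are given points $0=\theta_0<\dots<\theta_l$ and exponents
$\alpha_0,\dots,\alpha_l\in(-\frac12,0)\cup(0,\frac12)$, and we put
\[
a:=\theta_l+1,\qquad \alpha:=\min_j\alpha_j,\qquad \mathcal A:=\{j:\alpha_j=\alpha\}.
\]
The following is assumption (A) of \cite{GP15} in condensed form.

\medskip\noindent
(A): (i) There are $\delta>0$ and functions
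$f_j\in C^k((\theta_j-\delta,\theta_j+\delta))$ with $f_j(\theta_j)\ne0$ such that
$g(x)=|x-\theta_j|^{\alpha_j}f_j(x)$ whenever $x>0$ and $0<|x-\theta_j|<\delta$.

\smallskip\noindent
(ii) $g\in C^k(\R\setminus\{\theta_0,\dots,\theta_l\})$ and
$g^{(k)}\in\mathbb L^2((a,\infty))$.

\smallskip\noindent
(iii) $F_t:=\int_a^\infty g^{(k)}(s)^2\sigma_{t-s}^2\,ds<\infty$ a.s. for each $t>0$.

\medskip\noindent
The process $F$ measures the influence of the remote past. It enters our proofs through
the integrated version of (iii):

\medskip\noindent
(B): $\int_0^TF_t\,dt<\infty$ a.s. for each $T>0$.

\begin{rem}\label{rem1}\rm
If $\sigma$ is H\"older continuous on $\R$, possibly with a random constant, then (A)
implies (B). Indeed,
\[
F_t\le 2F_1+2\int_a^\infty g^{(k)}(s)^2(\sigma_{t-s}-\sigma_{1-s})^2\,ds,
\]
and the last integral is bounded in $t\in[0,T]$. If H\"older continuity is understood in
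the sense of moments, as in \cite{CHPP13}, this integral has bounded expectation, and (B)
follows again. Under (A), condition (B) also holds when $\sup_s\E[\sigma_s^2]<\infty$ or
when $F$ is locally bounded on $[0,\infty)$. \qed
\end{rem}

\section{Limit theorems} \label{sec3}

\subsection{Law of large numbers}

The leading part of $g$ at $\theta_j$ is described by
\[
p_0(x):=1_{\{0\in\mathcal A\}}f_0(0)\,x^{\alpha}1_{\{x>0\}},\qquad
p_j(x):=1_{\{j\in\mathcal A\}}f_j(\theta_j)|x|^{\alpha}\quad(j\ge1).
\]
Set $h_j^v:=D_vp_j$ and $N_v:=(\sum_j\|h_j^v\|^2_{\mathbb L^2(\R)})^{1/2}$. We will see
that $0<N_v<\infty$. Define the probability measures
\[
\pi_{n,k}^v(dx):=\frac{(D_{v\De_n}g(x))^2}{\tau_k(v\De_n)^2}\,dx,\qquad
\pi_k:=N_1^{-2}\sum_{j\in\mathcal A}\|h_j^1\|^2_{\mathbb L^2(\R)}\,\delta_{\theta_j}.
\]

\begin{prop}\label{prop1}
Under (A) and for $v=1,2$, the measures $\pi^v_{n,k}$ converge weakly to $\pi_k$, and
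$\De_n^{-2\alpha-1}\tau_k(v\De_n)^2\to N_v^2$.
\end{prop}

For a function or process $z$ we write
$\Sigma_s(z):=\int z^2_{s-\theta}\,\pi_k(d\theta)$.

\begin{theo}\label{th1}
Under (A) and (B) and for $v=1,2$,
\[
\frac{\De_n}{\tau_k(v\De_n)^2}QV(X,k,v\De_n)_t\ucp QV(X,k)_t:=
\int_0^t\Sigma_s(\sigma)\,ds
=\int\Big(\int_{-\theta}^{t-\theta}\sigma_s^2\,ds\Big)\pi_k(d\theta),
\]
where $\ucp$ denotes locally uniform convergence in probability.
\end{theo}

In \cite[Theorem 3.2]{GP15} this is stated under (A) alone. If (A)(iii) is read
literally, as a condition at each fixed $t$, it does not suffice.

\begin{ex}\label{ex1}\rm
Let $k=1$, $\De_n=4^{-n}$ and $a_n=4^na$. Let $g_0$ satisfy (A)(i)--(ii) and vanish
outside $(0,a)$, and let $\chi\not\equiv0$ be smooth, even and supported in
$[-\frac14,\frac14]$. Put
\[
g(x)=g_0(x)+\sum_{m\ge1}\De_m\,\chi\Big(\frac{x-a_m-\De_m}{\De_m}\Big),\qquad
\sigma_s=\sum_{n\ge1}\De_n^{-2}\chi\Big(\frac{s+a_n}{\De_n}\Big).
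\]
Then $g$ satisfies (A)(i)--(ii). The $m$-th bump of $g(t-\cdot)$ meets the $n$-th bump of
$\sigma$ only if $|t-\De_m-a_m+a_n|\le(\De_m+\De_n)/4$. For $m=n$ this means
$t\in[\De_n/2,3\De_n/2]$, and these intervals are disjoint. For $m\ne n$ it forces
$|t|\ge3\cdot4^{\max(m,n)-1}-1$. Hence only finitely many pairs meet for any given $t$,
and \eqref{fin} and (A)(iii) hold.

Since $\sigma=0$ on $[-a,\infty)$, we have $QV(X,1)\equiv0$. However, $X_0=\mu$, and
$X_{\De_n}-\mu$ is centred Gaussian with variance $\De_n^{-1}\int\chi^4$. By Proposition
\ref{prop1} the first summand of the normalised statistic with $v=1$ is of exact order
$\De_n^{-1-2\alpha}$, so the statistic tends to infinity in probability for every $t>0$.
\qed
\end{ex}

\subsection{Central limit theorem}

Let $\mathbb D^2([0,T])$ be the space of $\R^2$-valued c\`adl\`ag functions with the
uniform norm. We write $Y^n\stab Y$, for $Y$ defined on an extension of
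$(\Omega,\mathcal F,\PP)$, if $\E[Zf(Y^n)]\to\E'[Zf(Y)]$ for all bounded
$\mathcal F$-measurable $Z$ and all bounded continuous $f$ on this space.

Let $B^H$ be a fractional Brownian motion with $H=\alpha+1/2$, and let
$\hat\tau_k(b)^2:=\E[(D_bB^H(0))^2]$. The matrix $\Lambda_k=(\lambda_{vw})_{v,w=1,2}$ has
the entries
\begin{equation}\label{lambda}
\lambda_{vw}:=\lim_{n\to\infty}\De_n\,\mathrm{cov}\Big(
\frac{QV(B^H,k,v\De_n)_1}{\hat\tau_k(v\De_n)^2},
\frac{QV(B^H,k,w\De_n)_1}{\hat\tau_k(w\De_n)^2}\Big).
\end{equation}

\begin{theo}\label{th2}
Suppose that (A) holds and that $\sigma$ is H\"older continuous of order $\gamma>1/2$ on
$\R$. More generally, it is enough that (A) and (B) hold and that $\sigma$ is H\"older
continuous of order $\gamma>1/2$ on compact intervals. Suppose further that
\begin{equation}\label{cond}
\alpha_j-\alpha>1/4\ \text{ for all } j\notin\mathcal A,\qquad\text{and}\qquad
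\alpha<1/4\ \text{ if } k=1.
\end{equation}
Let $T=\min_{1\le j\le l}(\theta_j-\theta_{j-1})$, or let $T>0$ be arbitrary if $l=0$.
Then, in $\mathbb D^2([0,T])$,
\[
\De_n^{-1/2}\Big(\frac{\De_n}{\tau_k(v\De_n)^2}QV(X,k,v\De_n)_t-QV(X,k)_t\Big)_{v=1,2}
\stab L_t:=\int_0^t\Sigma_s(\sigma)\,\Lambda_k^{1/2}\,dB_s,
\]
where $B$ is a two-dimensional Brownian motion independent of $\mathcal F$.
\end{theo}

\begin{rem}\rm
This is \cite[Theorem 3.3]{GP15}, except that for $k=1$ all $\alpha_j$ are there required
to be negative. The bound $\alpha<1/4$ is best possible, because $\lambda_{11}=\infty$
when $k=1$ and $H\ge3/4$. The intermittency in Example \ref{ex1} is smooth, so (B) cannot
be omitted if H\"older continuity is assumed only on compact intervals. \qed
\end{rem}

\section{Proofs} \label{sec4}

We fix $T>0$, write $\De=\De_n$ and take $n$ large. Constants $C$ do not depend on $n$ or
on summation indices. All rates are expressed through one exponent $\eta$, chosen so that
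\begin{equation}\label{eta}
0<\eta<\min\{1,\,2k-1-2\alpha\},\qquad \eta\le2(\alpha_j-\alpha)\ \text{ for }
j\notin\mathcal A.
\end{equation}
Such an $\eta$ always exists, and \eqref{cond} says precisely that we may take
$\eta>1/2$.

Apart from the basic rules of It\^o calculus, we use two textbook results (see
\cite[Chapters IV and XIII]{RY99}). The first is the Burkholder--Davis--Gundy inequality,
which we combine with Minkowski's inequality. For progressive $Y$ and $p\ge2$, and with
$\|\cdot\|_p$ the norm of $\mathbb L^p(\PP)$,
\begin{equation}\label{bdg}
\Big\|\int Y_s\,W(ds)\Big\|_p^2\le C_p\Big\|\int Y_s^2\,ds\Big\|_{p/2}
\le C_p\int\|Y_s\|_p^2\,ds.
\end{equation}
The second is Kolmogorov's criterion: continuous processes with $Y^n_0=0$ and
$\E|Y^n_t-Y^n_s|^4\le C|t-s|^2$ are tight in $C([0,T])$.

\subsection{Proof of Proposition \ref{prop1}}

If $u$ is $C^k$ on $[x-kb,x]$, then
$D_bu(x)=\int_{[0,b]^k}u^{(k)}(x-r_1-\dots-r_k)\,dr$. The Cauchy--Schwarz inequality gives
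\begin{equation}\label{taylor}
(D_bu(x))^2\le b^{2k-1}\int_{x-kb}^xu^{(k)}(r)^2\,dr.
\end{equation}
In particular, by (A)(ii),
\begin{equation}\label{tail}
\De^{-2\alpha-1}\int_a^\infty(D_{v\De}g(x))^2\,dx\le C\De^{2k-1-2\alpha}\le C\De^\eta.
\end{equation}
Cut $[-1,a+T]$ at the midpoints between consecutive singularities into intervals
$U_0,\dots,U_l$, so that $\theta_j$ is interior to $U_j$, and rescale:
\[
\psi_j^v(y):=\De^{-\alpha}(1_{U_j}D_{v\De}g)(\theta_j+\De y).
\]
We will dominate all these functions by
\[
\bar e(y):=\sum_{m=0}^{2k}e(y-m),\qquad e(y):=\min\{|y|^\alpha,|y|^{\alpha-k}\}.
\]
This envelope satisfies
\begin{equation}\label{env}
\int_\R(1+|y|)^\eta\,\bar e(y)^2\,dy<\infty,\qquad
\int_\R\bar e(y)\bar e(y+x)\,dy\le C(1+|x|)^{-\eta}.
\end{equation}
It suffices to check both bounds for $e$. The first holds because $2\alpha>-1$ and
$\eta+2\alpha-2k<-1$. For $|x|\le1$ the second follows from the first by Cauchy--Schwarz.
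For $|x|>1$ note that $e(y)\le|y|^{-\beta}$ with $\beta=(1+\eta)/2\in(\frac12,1)$, and
that $\int|y|^{-\beta}|y+x|^{-\beta}dy=C|x|^{-\eta}$ by scaling.

\begin{lem}\label{lem1}
Let $\varepsilon(y):=\min\{1,\De(1+|y|)\}$. Put $\kappa_j:=1$ for $j\in\mathcal A$ and
$\kappa_j:=\alpha_j-\alpha$ otherwise. Then, outside the integers,
\[
|h_j^v|+|\psi_j^v|\le C\bar e,\qquad
|\psi_j^v-h_j^v|\le C\varepsilon^{\kappa_j}\bar e.
\]
\end{lem}
\textit{Proof.} Fix $y\notin\Z$. Suppose that $u$ is $C^k$ on $[y-2k,y]\setminus\{0\}$
and satisfies there $|u^{(m)}(x)|\le K|x|^{\alpha-m}$ for $m=0$ and $m=k$. Then
\begin{equation}\label{Du}
|D_vu(y)|\le CK\bar e(y).
\end{equation}
For $|y|\le4k$ this is the triangle inequality. For $|y|>4k$ it follows from
\eqref{taylor}, because $|x|\ge|y|/2$ on $[y-2k,y]$. The choice $u=p_j$ gives
$|h^v_j|\le C\bar e$, so only the second assertion remains to be shown.

If $\theta_j+\De y\notin U_j$, then $\psi^v_j(y)=0$ and $\varepsilon(y)\ge1/C$, and we are
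done. Otherwise put $r(x):=g(\theta_j+x)-p_j(x)$. For $x\neq0$ with $\theta_j+x$ in a fixed
compact neighbourhood of $U_j$ that contains no other singularity, we have
\[
|r^{(m)}(x)|\le C|x|^{\alpha+\kappa_j-m},\qquad 0\le m\le k.
\]
Near $x=0$ this is Leibniz' rule applied to (A)(i), where for $j\in\mathcal A$ we use
$f_j(\theta_j+x)-f_j(\theta_j)=O(|x|)$. Away from $0$ it holds by continuity. Since
$\De(1+|y|)$ is bounded in the present case, \eqref{Du} applies to
$u(x)=\De^{-\alpha}r(\De x)$ with $K=C\varepsilon(y)^{\kappa_j}$. By homogeneity of $p_j$
we have $D_vu(y)=\psi^v_j(y)-h^v_j(y)$. \qed

\medskip
Next, let $\rho_{vw}(q):=\mathrm{corr}(D_vB^H(0),D_wB^H(q))$. We claim that
\begin{equation}\label{fbm}
\int_\R h^v_j(y)h^w_j(y+q)\,dy=N_vN_w\,\pi_k(\{\theta_j\})\,\rho_{vw}(q).
\end{equation}
Following Mandelbrot and Van Ness \cite{MV68}, consider the centred Gaussian process
$Y_t=\int_\R(p_j(t-s)-p_j(-s))W(ds)$. By homogeneity $\E[(Y_t-Y_s)^2]=c_j|t-s|^{2H}$,
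where $c_j=\int(p_j(y)-p_j(y-1))^2dy$ is finite, and positive for $j\in\mathcal A$. Thus
$Y$ has the law of $\sqrt{c_j}B^H$. As $D_vY(q)=\int h_j^v(q-s)W(ds)$, the left side of
\eqref{fbm} equals $c_j\,\mathrm{cov}(D_vB^H(0),D_wB^H(q))$. The case $v=w$, $q=0$ shows
that $N_v^2=\hat\tau_k(v)^2\sum_mc_m$ and $\pi_k(\{\theta_j\})=c_j/\sum_mc_m$, and
\eqref{fbm} follows.

\medskip\noindent
\textit{Proof of Proposition \ref{prop1}.} By Lemma \ref{lem1},
$|(\psi_j^v)^2-(h_j^v)^2|$ is at most $C\varepsilon\bar e^2$ for $j\in\mathcal A$. For
$j\notin\mathcal A$ we have $h^v_j=0$, and it is at most
$C\varepsilon^{2\kappa_j}\bar e^2$. In both cases \eqref{eta} gives the bound
$C\De^\eta(1+|y|)^\eta\bar e(y)^2$. Hence, by \eqref{tail} and \eqref{env}, every bounded
Borel function $f$ satisfies
\[
\De^{-2\alpha-1}\int f(x)(D_{v\De}g(x))^2dx
=\sum_j\int f(\theta_j+\De y)h^v_j(y)^2dy+O(\De^\eta\sup|f|).
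\]
Taking $f=1$ we get $\De^{-2\alpha-1}\tau_k(v\De)^2=N_v^2+O(\De^\eta)$, and therefore
\begin{equation}\label{pin}
\int f\,d\pi^v_{n,k}=N_v^{-2}\sum_j\int f(\theta_j+\De y)h^v_j(y)^2dy
+O(\De^\eta\sup|f|).
\end{equation}
For continuous $f$ this tends to $\int f\,d\pi_k$ by dominated convergence and
\eqref{fbm}. \qed

\subsection{Some preliminaries}

We may assume that $\sigma$ is bounded by a constant on $[-a,T]$. Indeed, replacing
$\sigma_s$ by $(\sigma_s\wedge K)\vee(-K)$ for $s\ge-a$ preserves (A), (B) and H\"older
continuity on $[-a,T]$, which is all we will use. By the local character of the It\^o
integral, it changes neither the statistics nor their limits on the event
$\{\sup_{[-a,T]}|\sigma|\le K\}$, whose probability tends to $1$ as $K\to\infty$.

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mathbb L^2([-a,T])$. Let
$I^v_t:=\{i\in\Z:vk\le i\le t/\De\}$. For $i\in I^v_T$ and a bounded adapted c\`adl\`ag
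process $z$ on $[-a,T]$, put
\begin{gather*}
\phi^v_i(s):=\frac{D_{v\De}g(i\De-s)}{\tau_k(v\De)},\qquad
\xi^v_i(z):=\int_{-a}^T\phi^v_i(s)z_s\,W(ds),\\
\zeta^v_i:=\int_{-\infty}^{-a}\phi^v_i(s)\sigma_s\,W(ds).
\end{gather*}
The $i$-th normalised increment of $X$ is $\xi^v_i(\sigma)+\zeta^v_i$. Both theorems rest
on the resulting decomposition
\begin{equation}\label{dec}
\frac{\De}{\tau_k(v\De)^2}QV(X,k,v\De)_t=A^v_t+\De^{1/2}M^v_t(\sigma)+R^v_t,
\end{equation}
where
\begin{align*}
A^v_t&:=\De\sum_{i\in I^v_t}\|\phi^v_i\sigma\|^2,\\
M^v_t(z)&:=\De^{1/2}\sum_{i\in I^v_t}\big(\xi^v_i(z)^2-\|\phi^v_iz\|^2\big),\\
R^v_t&:=\De\sum_{i\in I^v_t}\big(2\zeta^v_i\xi^v_i(\sigma)+(\zeta^v_i)^2\big).
\end{align*}
We drop the index $v$ when it is fixed. The first lemma concerns the deterministic
functions $\phi_i^v$.

\begin{lem}\label{lem2}
(i) For $i\in I^v_T$ and $i+q\in I^w_T$,
\[
\langle|\phi^v_i|,|\phi^w_{i+q}|\rangle\le Cb_n(q),\qquad
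b_n(q):=\sum_{j,j'=0}^l\Big(1+\Big|q-\frac{\theta_{j'}-\theta_j}{\De}\Big|\Big)^{-\eta}.
\]
(ii) Let $s\in(0,T)$, $q\in\Z$ and $i=[s/\De]$. If $z$ is a bounded Borel function on
$[-a,T]$ which is continuous at $s-\theta_0,\dots,s-\theta_l$, then
\[
\langle\phi^v_iz,\phi^w_{i+q}z\rangle\to\rho_{vw}(q)\,\Sigma_s(z).
\]
\end{lem}
\textit{Proof.} For $r\ge-a$ we have $i\De-r\le a+T$, so that
\begin{equation}\label{phi}
\phi^v_i(r)=\frac{\De^\alpha}{\tau_k(v\De)}\sum_j\psi^v_j\Big(i-\frac{r+\theta_j}\De\Big),
\qquad \frac{\De^\alpha}{\tau_k(v\De)}\sim\frac{\De^{-1/2}}{N_v}.
\end{equation}
Part (i) follows from $|\psi^v_j|\le C\bar e$ and \eqref{env}. For (ii), extend $z$ by
zero. By \eqref{phi} the scalar product equals
\[
\frac{1+o(1)}{N_vN_w}\sum_{j,j'}\int_\R\psi^v_j(y)\,
\psi^w_{j'}\Big(y+q-\frac{\theta_{j'}-\theta_j}\De\Big)\,z^2_{i\De-\theta_j-\De y}\,dy.
\]
The terms with $j\ne j'$ tend to zero by \eqref{env}. By Lemma \ref{lem1} and dominated
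convergence, the integral with $j=j'$ tends to
$z^2_{s-\theta_j}\int h^v_j(y)h^w_j(y+q)dy$. It remains to apply \eqref{fbm}. \qed

\medskip
Clearly $b_n\le C$, and
\begin{equation}\label{sums}
\sum_{|q|\le T/\De}b_n(q)\le C\De^{\eta-1},\qquad\qquad
\sum_{q\in\Z}b_n(q)^2\le C\quad\text{if }\eta>1/2.
\end{equation}
The norm of the symmetric matrix $(\langle\phi_i,\phi_{i'}\rangle)_{i,i'\in I_T}$ is at
most its largest absolute row sum. This gives the first of the following inequalities,
and the second is its adjoint:
\begin{equation}\label{gram}
\Big\|\sum_{i\in I_T}x_i\phi_i\Big\|^2\le C\De^{\eta-1}\sum_{i\in I_T}x_i^2,\qquad
\sum_{i\in I_T}\langle f,\phi_i\rangle^2\le C\De^{\eta-1}\|f\|^2.
\end{equation}
The next lemma is the key to the proof. It requires no smoothness of the processes
involved.

\begin{lem}\label{lem3}
For $I\subset I_T$ let $Q_I(z):=\sum_{i\in I}(\xi_i(z)^2-\|\phi_iz\|^2)$. If $y$ and $z$
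are adapted c\`adl\`ag processes on $[-a,T]$, both bounded by $K$, then
\[
\|Q_I(y)-Q_I(z)\|_4\le CK\,\sup_s\|y_s-z_s\|_8\,
\Big(|I|\sum_{|q|\le T/\De}b_n(q)^2\Big)^{1/2}.
\]
\end{lem}
\textit{Proof.} Put $\Phi(r,s):=\sum_{i\in I}\phi_i(r)\phi_i(s)$ and
\[
J(y,z):=\int_{-a}^T\Big(\sum_{i\in I}\phi_i(s)\int_{-a}^s\phi_i(r)y_r\,W(dr)\Big)
z_s\,W(ds).
\]
It\^o's formula gives $Q_I(z)=2J(z,z)$. For fixed $s$ the inner sum equals
$\int_{-a}^s\Phi(r,s)y_rW(dr)$. We apply \eqref{bdg} with $p=4$, H\"older's inequality,
and \eqref{bdg} with $p=8$:
\begin{align*}
\|J(y,z)\|_4^2&\le C\int_{-a}^T\|z_s\|_8^2\,
\Big\|\int_{-a}^s\Phi(r,s)y_r\,W(dr)\Big\|_8^2\,ds\\
&\le C\sup_s\|z_s\|_8^2\;\sup_r\|y_r\|_8^2\iint_{[-a,T]^2}\Phi^2.
\end{align*}
By Lemma \ref{lem2}(i),
$\iint\Phi^2=\sum_{i,i'\in I}\langle\phi_i,\phi_{i'}\rangle^2
\le C|I|\sum_{|q|\le T/\De}b_n(q)^2$. Finally,
$J(y,y)-J(z,z)=J(y-z,y)+J(z,y-z)$. \qed

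\medskip
The last lemma disposes of the remote past. It is the only place where (B) is used.

\begin{lem}\label{lem4}
Under (A) and (B) we have $\De\sum_{i\in I_T}\zeta_i^2=O_\PP(\De^\eta)$.
\end{lem}
\textit{Proof.} For $r\le-a$ let
$S_r:=\De\sum_{i\in I_T}\int_{-\infty}^r\phi_i(s)^2\sigma_s^2ds$. By \eqref{taylor} and
Proposition \ref{prop1},
\[
S_{-a}\le C\De^{2k-1-2\alpha}\sum_{i\in I_T}\int_{(i-vk)\De}^{i\De}\int_{-\infty}^{-a}
g^{(k)}(t-s)^2\sigma_s^2\,ds\,dt\le C\De^\eta\int_0^TF_t\,dt.
\]
We conclude by Lenglart's stopping argument. Multiplying the integrand of each $\zeta_i$
by $1_{\{S_s\le K\De^\eta\}}$ has no effect on the event $\{S_{-a}\le K\De^\eta\}$, and it
makes the expectation of $\De\sum\zeta_i^2$ at most $K\De^\eta$. Hence
\[
\PP\Big(\De\sum_{i\in I_T}\zeta_i^2>K^2\De^\eta\Big)\le\frac1K
+\PP\Big(C\int_0^TF_t\,dt>K\Big),
\]
which tends to $0$ as $K\to\infty$. \qed

\subsection{Proof of Theorem \ref{th1}}

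Fix $t\le T$ and consider the three terms in \eqref{dec}. We have
$A_t=\int_{vk\De}^t\|\phi_{[s/\De]}\sigma\|^2ds+O(\De)$. The integrand is bounded. By
Lemma \ref{lem2}(ii), applied to each path, it tends to $\Sigma_s(\sigma)$ for all but
countably many $s$. Thus $A_t\to QV(X,k)_t$. Lemma \ref{lem3} with $z=0$, together with
$b_n\le C$ and \eqref{sums}, gives $\|\De^{1/2}M_t(\sigma)\|_4^2\le C\De^\eta$. In
particular $\De\sum\xi_i(\sigma)^2=O_\PP(1)$, so $R_t\toop0$ by Lemma \ref{lem4} and the
Cauchy--Schwarz inequality. This proves convergence in probability for each $t$. It is
locally uniform because the statistic is increasing in $t$ and its limit is continuous.
\qed

\subsection{Proof of Theorem \ref{th2}}

By Remark \ref{rem1}, condition (B) holds. By \eqref{cond} we can choose
$\eta\in(1/2,\gamma]$ in \eqref{eta}. We show that $A-QV(X,k)$ and $R$ are
$o_\PP(\De^{1/2})$ uniformly on $[0,T]$, and that $(M^1(\sigma),M^2(\sigma))\stab L$. In
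view of \eqref{dec}, this proves the theorem.

\medskip\noindent
\textit{The term $A$.} We argue for a fixed path, on which the constants in this paragraph
may depend. We have $\|\phi_i\sigma\|^2=\int f\,d\pi^v_{n,k}$ with
$f(x)=\sigma^2_{i\De-\max(x,0)}1_{\{x\le i\De+a\}}$. Moreover,
$|f(x)-f(\theta_j)|\le C|x-\theta_j|^\eta$ for all $x$ and $j$. For $x\le a$ this is
H\"older continuity on $[-a,T]$, and for $x>a$ it holds because $|x-\theta_j|\ge1$. Hence
\eqref{pin}, \eqref{fbm} and $\int|y|^\eta h^v_j(y)^2dy<\infty$ yield
\[
\|\phi_i\sigma\|^2=\Sigma_{i\De}(\sigma)+O(\De^\eta)\qquad\text{uniformly in } i\in I_T.
\]
Since $s\mapsto\Sigma_s(\sigma)$ is $\eta$-H\"older, comparing the Riemann sum with the
integral gives $\sup_{t\le T}|A_t-QV(X,k)_t|=O(\De^\eta)=o(\De^{1/2})$. \qed

\medskip\noindent
\textit{The term $R$.} By Lemma \ref{lem4} only the mixed products need attention, and we
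may restrict them to the event $\Omega_n:=\{\De\sum_{i\in I_T}\zeta_i^2\le K\De^\eta\}$
with $K$ fixed. As the $\zeta_i$ are $\mathcal F_{-a}$-measurable,
\[
Y_t:=1_{\Omega_n}\De^{1/2}\sum_{i\in I_t}\zeta_i\xi_i(\sigma)
=\int_{-a}^T1_{\Omega_n}\De^{1/2}\sum_{i\in I_t}\zeta_i\phi_i(s)\,\sigma_s\,W(ds).
\]
By \eqref{gram} the squared norm of the integrand is at most $CK\De^{2\eta-1}$. The
process $Y$ moves only at grid points, so \eqref{bdg} gives
\[
\E\Big[\sup_{t\le T}|Y_t|^p\Big]\le\sum_{i\in I_T}\E|Y_{i\De}|^p
\le C_{p,K}\,\De^{p(\eta-1/2)-1}.
\]
This tends to $0$ if $p$ is large enough. \qed

\medskip\noindent
\textit{The term $M$.} Fix finitely many $u_r\in\R$, $t_r\in[0,T]$ and $v_r\in\{1,2\}$, and
set
\[
\Xi_n(z):=\sum_ru_rM^{v_r}_{t_r}(z),\qquad
V(z):=\sum_{r,r'}u_ru_{r'}\lambda_{v_rv_{r'}}\int_0^{t_r\wedge t_{r'}}\Sigma_s(z)^2\,ds.
\]
Given $\mathcal F$, the variable $\sum_ru_rL^{v_r}_{t_r}$ is centred Gaussian with variance
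$V(\sigma)$. Stable convergence of the finite dimensional distributions is therefore the
case $z=\sigma$ of the statement
\begin{equation}\label{goal}
\E\big[Z\exp(\ii\,\Xi_n(z))\big]\to\E\big[Z\exp(-V(z)/2)\big]
\quad\text{for all bounded $\mathcal F$-measurable } Z.
\end{equation}
In Steps 1 and 2 we prove \eqref{goal} for a deterministic step function $z$. Step 3
passes to $\sigma$, and Step 4 establishes tightness.

\medskip\noindent
\textit{Step 1. The variance.} For deterministic $z$ the variables $\xi^v_i(z)$ are
centred and jointly Gaussian. Hence
\[
\E[M^v_t(z)M^w_{t'}(z)]=2\De\sum_{i\in I^v_t}\sum_{i'\in I^w_{t'}}
\langle\phi^v_iz,\phi^w_{i'}z\rangle^2=2\int_0^{T+\De}\sum_{q\in\Z}\Gamma_n(s,q)^2\,ds,
\]
where $\Gamma_n(s,q):=\langle\phi^v_iz,\phi^w_{i+q}z\rangle$ if $i=[s/\De]\in I^v_t$ and
$i+q\in I^w_{t'}$, and $\Gamma_n(s,q):=0$ otherwise. By Lemma \ref{lem2}(ii), for all but
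finitely many $s\in(0,T)$ and all $q$,
\[
\Gamma_n(s,q)\to\rho_{vw}(q)\,\Sigma_s(z)\,1_{\{s<t\wedge t'\}}.
\]
Fix such an $s$, put $d:=\frac12\min\{s,T-s\}$ and let $\De\le d$. If $\Gamma_n(s,q)\ne0$,
then $|q|\De\le T-d$. For $j\ne j'$ we have $|\theta_{j'}-\theta_j|\ge T$, and so
\[
\Big|q-\frac{\theta_{j'}-\theta_j}\De\Big|\ge\frac d\De\ge\frac dT\,|q|.
\]
(This is the only use of the restriction on $T$.) Lemma \ref{lem2}(i) now gives
$|\Gamma_n(s,q)|\le C_s(1+|q|)^{-\eta}$, which is square summable. We may thus pass to the
limit in the sum over $q$. The case $z=1$, $t=t'=T$ shows in particular that
$\sum_q\rho_{vw}(q)^2<\infty$. By \eqref{sums} the sum over $q$ is bounded uniformly in $n$
and $s$, so we may also pass to the limit in the integral:
\[
\E[M^v_t(z)M^w_{t'}(z)]\to2\sum_{q\in\Z}\rho_{vw}(q)^2\int_0^{t\wedge t'}\Sigma_s(z)^2\,ds.
\]
By self-similarity, the expression under the limit in \eqref{lambda} equals
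$2\De\sum_{i\in I^v_1}\sum_{i'\in I^w_1}\rho_{vw}(i'-i)^2$. Each lag $q$ occurs here at
most $1/\De$ times, and asymptotically that often. Hence
$\lambda_{vw}=2\sum_q\rho_{vw}(q)^2$, and $\E[\Xi_n(z)^2]\to V(z)$.

\medskip\noindent
\textit{Step 2. Diagonalisation.} Write $W(f)=\int_{-a}^Tf\,dW$, so that
$\xi_i^v(z)=W(\phi_i^vz)$. Consider the symmetric operator
\[
\mathcal K_nf:=\De^{1/2}\sum_ru_r\sum_{i\in I^{v_r}_{t_r}}
\langle f,\phi^{v_r}_iz\rangle\,\phi^{v_r}_iz
\]
on the finite dimensional space spanned by the functions $\phi^v_iz$. Let $(e_m)$ be an
orthonormal eigenbasis with eigenvalues $(\nu_m)$; both depend on $n$. Expanding each
$\phi_i^vz$ in this basis gives
\[
\Xi_n(z)=\sum_m\nu_m\big(W(e_m)^2-1\big),
\]
where the $W(e_m)$ are independent and standard normal. Step 1 says that
$2\sum_m\nu_m^2\to V(z)$. The second inequality in \eqref{gram}, with $f=e_mz$, shows that
\[
\max_m|\nu_m|=\max_m|\langle\mathcal K_ne_m,e_m\rangle|\le C\De^{\eta-1/2}\to0.
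\]
For any $f\in\mathbb L^2([-a,T])$, one-dimensional Gaussian integration yields
\[
\E\big[\exp(\ii W(f)+\ii\,\Xi_n(z))\big]=\exp\Big(-\frac{\|f\|^2}2\Big)\prod_m
\frac{\exp(-\ii\nu_m)}{\sqrt{1-2\ii\nu_m}}\,
\exp\Big(-\frac{\ii\nu_m\langle f,e_m\rangle^2}{1-2\ii\nu_m}\Big).
\]
The $m$-th factor has logarithm $-\nu_m^2+O(|\nu_m|^3+|\nu_m|\langle f,e_m\rangle^2)$.
Since $\sum_m\langle f,e_m\rangle^2\le\|f\|^2$, the product tends to $\exp(-V(z)/2)$. This
is \eqref{goal} for $Z=\exp(\ii W(f))$. These variables span a dense subspace of the
complex space $\mathbb L^1(\mathcal G)$, where $\mathcal G$ is the $\sigma$-field they
generate, so \eqref{goal} holds for all bounded $\mathcal G$-measurable $Z$. A general $Z$
may be replaced by $\E[Z|\mathcal G]$, because $\Xi_n(z)$ is $\mathcal G$-measurable and
$V(z)$ is a constant.

\medskip\noindent
\textit{Step 3. Random intermittency.} Round $\sigma$ down in time and in space:
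\[
\sigma^{(m)}_s:=\frac1m\big\lfloor m\,\sigma_{-a+\lfloor m(s+a)\rfloor/m}\big\rfloor,
\qquad s\in[-a,T].
\]
These processes are adapted, c\`adl\`ag and uniformly bounded. Each of them has only
finitely many possible paths $z$, all of which are step functions. On the event
$\{\sigma^{(m)}=z\}$ we have $\Xi_n(\sigma^{(m)})=\Xi_n(z)$ a.s. Applying Step 2 with
$Z1_{\{\sigma^{(m)}=z\}}$ in place of $Z$ and summing over $z$, we obtain \eqref{goal} for
$\sigma^{(m)}$.

Now let $m\to\infty$. Since $\sigma$ is continuous, $\sigma^{(m)}\to\sigma$ uniformly on
$[-a,T]$, and hence $V(\sigma^{(m)})\to V(\sigma)$, almost surely. Lemma \ref{lem3},
\eqref{sums} and bounded convergence give
\[
\sup_n\|\Xi_n(\sigma)-\Xi_n(\sigma^{(m)})\|_4\le C\sup_s\|\sigma_s-\sigma^{(m)}_s\|_8\to0.
\]
Thus \eqref{goal} holds for $\sigma$.

\medskip\noindent
\textit{Step 4. Tightness.} Lemma \ref{lem3} with $z=0$ and \eqref{sums} show that
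\[
\E|M^v_t(\sigma)-M^v_s(\sigma)|^4\le C|t-s|^2\qquad\text{for } s,t\in\De\Z\cap[0,T].
\]
Interpolate $M^v(\sigma)$ linearly between grid points, and keep it constant after the
last one. The interpolated processes satisfy a bound of the same form for all
$s,t\in[0,T]$, so they are tight. Their uniform distance from $M^v(\sigma)$ is at most the
largest jump of $M^v(\sigma)$, whose fourth moment is at most $C\De^{-1}\De^2\to0$.

Finally, let $Z\ge0$ be bounded with $\E[Z]=1$. Under the measure $Z\,d\PP$ the
interpolated pairs are still tight, and \eqref{goal} identifies their limit as the law of
$L$ weighted by $Z$. By linearity in $Z$ we conclude that
$(M^1(\sigma),M^2(\sigma))\stab L$. Theorem \ref{th2} is proved. \qed

\end{document}
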